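\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\bar\partial}
\newcommand\Hdis{H_{\mathrm{distr}}}
\newcommand\Ci{\mathcal{C}^{\infty}}
\newcommand\Ck{\mathcal{C}}
\newcommand\Dis{\mathcal{D}'}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\im{\mathrm{Im}\,}
\newcommand\eps{\varepsilon}

\title[The Poincar\'e lemma and the Levi form]
{On the validity of the Poincar\'e lemma in degrees forbidden by the Levi form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct abstract $CR$ manifolds which have at every point a Levi form of signature $(q,n-q)$, and on which the Poincar\'e lemma for $\opa_M$ nevertheless holds everywhere in degree $q$, for smooth forms and for currents. Hence the nonsolvability theorem of Andreotti, Fredricks and Nacinovich is false without embeddability.
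\end{abstract}

\maketitle

\section{Introduction}

Since the work of Lewy \cite{L} and H\"ormander \cite{Ho} it has been known that one nonvanishing bracket, at one point, prevents a scalar equation from being locally solvable. For the tangential Cauchy-Riemann complex the bracket is replaced by the Levi form. Suppose that an \textit{embedded} $CR$ manifold $M$ of $CR$ dimension $n$ has at $p_0$ a Levi form with $q\geq1$ negative and $n-q$ positive eigenvalues. Then the Poincar\'e lemma for $\opa_M$ fails at $p_0$ in degree $q$. This was proved by Andreotti and Hill \cite{AH} for hypersurfaces, and by Andreotti, Fredricks and Nacinovich \cite{AFN} in any codimension; see also \cite{HN1}.

Both the hypothesis and the conclusion make sense on an \textit{abstract} $CR$ manifold. The proof does not carry over, because the right hand side of $\opa_Mu=f$ has to satisfy $\opa_Mf=0$ exactly, and without an embedding the peak forms of \cite{AFN} are only approximately closed. Brinkschulte, Hill and Nacinovich \cite{BHN2}, continuing \cite{BH}, obtained instead an alternative, which is valid both locally and globally: the cohomology is infinite dimensional in degree $q$, or else it is not Hausdorff in degree $q+1$. For $q=0$ the second possibility is needed, by Nirenberg's example \cite{Ni}. In positive degrees the known results pointed the other way. The Poincar\'e lemma does fail if $q=n$, if $q=n-1$ and $M$ is pseudoconcave \cite{BHN2}, and for $q=1$ on the class of manifolds considered in \cite{BHN1}. There remained the question whether the theorem of \cite{AFN} is true for all abstract $CR$ manifolds.

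We show that it is not. For every $q\geq2$ there is a quadric of codimension two on which the Poincar\'e lemma in degree $q$ fails at every point, while after an explicit and arbitrarily small perturbation of one of its vector fields it \textit{holds} at every point. The perturbation preserves formal integrability, and the Levi forms of signature $(q,n-q)$ are still there. So Lewy's nonsolvability, which is stable for a single equation, can be removed by a perturbation in the case of a system.

The argument combines two classical ideas. The first is due to Greiner, Kohn and Stein \cite{GKS}: Lewy's equation is locally solvable exactly when the Szeg\H{o} projection of its right hand side is real analytic. The second comes from the examples of nonembeddable structures in \cite{Ni,JT,Hi,HN2}: one perturbs by closed $(0,1)$-forms which are not exact, and tests the resulting equations on smaller and smaller scales. Our manifolds are fibered by hyperquadrics, and the condition $\opa_Mf=0$ imposes two differential equations, modulo analytic terms, on the fiberwise Szeg\H{o} projection of $f$. We choose the perturbation so that these equations \textit{force} the projection to be analytic along the fibers. For this it is not enough to destroy the $CR$ functions; they have to be destroyed at a definite rate. The new ingredient is an a priori estimate (Proposition~\ref{key}) which expresses this rate as an improvement of Cauchy's inequality.

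We add two simpler results. A dual form of the argument of \cite{BHN2} shows that examples like ours cannot exist when $n=2q$. Together with an example of a circle bundle, it also determines the pairs $(n,q)$ for which the signature alone forces the global cohomology of a compact manifold to be infinite dimensional in degree $q$.

\section{Definitions}

An abstract $CR$ manifold of type $(n,k)$ is a smooth manifold $M$ of dimension $2n+k$, with an involutive subbundle $T^{0,1}M\subset\C TM$ of rank $n$ such that $T^{0,1}M\cap\overline{T^{0,1}M}=0$. Let $\mathcal I$ be the ideal generated by the one-forms which annihilate $T^{0,1}M$. The $(p,q)$-forms are the elements of degree $p+q$ of $\mathcal I^p/\mathcal I^{p+1}$, and $\opa_M$ is induced by the exterior derivative.

We write $H^{p,q}(M)$ and $\Hdis^{p,q}(M)$ for the cohomology with smooth and with distribution coefficients. The corresponding groups of germs at $p_0$ are $H^{p,q}((p_0))$ and $\Hdis^{p,q}((p_0))$. Their vanishing, for $q\geq1$, is the \textit{Poincar\'e lemma} at $p_0$ for smooth forms and for currents.

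A real covector $\xi$ at $p_0$ is \textit{characteristic} if it annihilates $T^{0,1}M$. Its Levi form is the Hermitian form $X\mapsto\frac i2\xi([\bar X,X])$ on $T^{0,1}_{p_0}M$. We say that $M$ \textit{has signature $(q,n-q)$ at $p_0$} if the Levi form of some characteristic covector at $p_0$ has $q$ negative and $n-q$ positive eigenvalues.

For a ball $U$ in Euclidean space, $\Dis_l(U)$ is the Banach space of distributions with finite norm
$$\|u\|_U=\sup\{|\langle u,\psi\rangle|\;:\;\psi\in\Ci_0(U),\ \|\psi\|_{\Ck^l}\leq1\}.$$
Let $u$ be a bounded holomorphic function on the disc of radius $\sigma$ about $t\in\C$, with values in $\Dis_l(U)$. For $\phi\in\Ci(\bar U)$ with $|\phi|\leq\sigma/2$ we put $u(t+\phi)=\sum_h\phi^h\,\pa_t^hu(t)/h!$. By Cauchy's inequalities,
\begin{equation}\label{shift}
\|u(t+\phi)\|_U\leq C_l\,(1+\sigma^{-1}\|\phi\|_{\Ck^l})^l\,\sup\|u\|_U .
\end{equation}
These substitutions compose, and obey the chain rule, as they do for functions.

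\section{Main results}

\begin{thm}\label{first}
Let $k\geq2$, $2\leq q\leq n-2$, and $n\neq2q,\,2q+1$. There is a compact manifold with a smooth family $M_\eps$, $|\eps|<\eps_0$, of $CR$ structures of type $(n,k)$, such that:
\begin{enumerate}
\item[(a)] each $M_\eps$ has signature $(q,n-q)$ at every point;
\item[(b)] $M_0$ is locally a quadric, so that the Poincar\'e lemma fails in degree $q$ at each of its points;
\item[(c)] if $\eps\neq0$, then for all $p_0\in M_\eps$ and all $0\leq p\leq n+k$
$$H^{p,q}((p_0))=0\quad\text{and}\quad\Hdis^{p,q}((p_0))=0.$$
\end{enumerate}
\end{thm}

The restriction $n\neq2q$ is necessary, as the next statement shows.

\begin{thm}\label{second}
Let $M$ be an orientable abstract $CR$ manifold of type $(n,k)$ which has signature $(q,n-q)$ at $p_0$, with $1\leq q\leq n-1$. Then, for $0\leq p\leq n+k$, at least one of the restriction maps
$$H^{p,q}(M)\to H^{p,q}((p_0)),\qquad
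\Hdis^{n+k-p,n-q}(M)\to\Hdis^{n+k-p,n-q}((p_0))$$
has infinite rank.
\end{thm}

For the global groups, the alternative of \cite{BHN2} is already needed for embedded hypersurfaces.

\begin{thm}\label{third}
Let $1\leq q\leq n-1$ and $n\neq2q$. There is a compact orientable real hypersurface $M$ in a complex manifold of dimension $n+1$ which has signature $(q,n-q)$ on a nonempty open set, and for which $H^{p,q}(M)$ and $\Hdis^{p,q}(M)$ are finite dimensional for all $p$.
\end{thm}

\begin{cor}\label{cor}
For $1\leq q\leq n$ the following are equivalent:
\begin{enumerate}
\item[(i)] on every compact orientable abstract $CR$ manifold of $CR$ dimension $n$ which has signature $(q,n-q)$ at some point, $H^{p,q}(M)$ or $\Hdis^{p,q}(M)$ is infinite dimensional for some $p$;
\item[(ii)] $n=q$ or $n=2q$.
\end{enumerate}
\end{cor}

\section{Geometric set-up}\label{setup}

We first recall some analysis on hyperquadrics. Let $m\geq2$ and $1\leq q\leq m$. Put $e_h=-1$ for $h\leq q$ and $e_h=1$ for $q<h\leq m$. The hyperquadric $Q=\C^m\times\R$ is a group for the product
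$$(z,t)(z',t')=\Big(z+z',\,t+t'+2\,\im\sum e_hz_h\bar z'_h\Big),$$
and its $CR$ structure is spanned by the left invariant fields
$$\bar L_h=\pa_{\bar z_h}-ie_hz_h\pa_t,\qquad1\leq h\leq m.$$
Homogeneity refers to the dilations $\delta_\mu(z,t)=(\mu z,\mu^2t)$, and we set $\langle(z,t)\rangle=(|z|^4+t^2)^{1/4}$.

In the variables $\tilde z=(\bar z_1,\ldots,\bar z_q,z_{q+1},\ldots,z_m)$ and $t$, the group $Q$ is the usual Heisenberg group. The Cauchy-Szeg\H{o} integral of a compactly supported distribution $u$ is
\begin{equation}\label{CS}
\mathcal Su(\tilde z,\sigma)=c_m\int_Q
\frac{u(z',t')\;dV(z',t')}{\big(\sigma-t'+i|z'|^2-2i\,\tilde z\cdot\overline{\tilde z'}\,\big)^{m+1}} .
\end{equation}
It is holomorphic for $\im\sigma>|\tilde z|^2$, and its boundary value on $\sigma=t+i|z|^2$ is the Szeg\H{o} projection of $u$. From \eqref{CS} we read off that $\mathcal S\pa_t=\pa_\sigma\mathcal S$ and that $\mathcal S\bar L_h=0$ for $h\leq q$. Moreover $\mathcal Su$ extends holomorphically to a neighborhood of $(0,0)$ if $u$ vanishes near the origin.

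Let $S$ be the operator on $(0,*)$-forms which acts as the Szeg\H{o} projection on the coefficient of $d\bar z_1\wedge\ldots\wedge d\bar z_q$, as the conjugate projection on the coefficient of $d\bar z_{q+1}\wedge\ldots\wedge d\bar z_m$, and as zero on the other coefficients. It is an orthogonal projection whose range consists of closed and coclosed forms. Hence $\opa_QS=0$ and $S\opa_Q=0$.

\begin{lem}\label{homotopy}
There is a convolution operator $K$ of degree $-1$ on the $(0,*)$-forms of $Q$, whose kernel is homogeneous, locally integrable, and real analytic off the origin, such that
$$f=\opa_QKf+K\opa_Qf+Sf$$
for all compactly supported forms $f$ with distribution coefficients.
\end{lem}

\begin{proof}
The Laplacian $\Box=\opa_Q\opa_Q^*+\opa_Q^*\opa_Q$ is diagonal. On the coefficient of $d\bar z_J$ it acts as
$$-\sum_{h\in J}\bar L_hL_h-\sum_{h\notin J}L_h\bar L_h .$$
In the variables $(\tilde z,t)$ this is the Folland-Stein operator $\mathcal L_{m-2d}$, where $d$ is the cardinality of the symmetric difference of $J$ and $\{1,\ldots,q\}$. For $0<d<m$ it has a fundamental solution \cite{FS}. For $d=0$ and $d=m$ it has a fundamental solution relative to the Szeg\H{o} projection and to its conjugate, respectively \cite{GKS}. All these kernels are homogeneous of degree $-2m$ and real analytic off the origin; see also \cite[Ch.~XIII]{St}. Together they define a convolution operator $G$ with $\Box G=I-S$.

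Let $f$ be smooth and compactly supported, and put $u=\opa_QGf-G\opa_Qf$. Then $\Box u=0$. The left invariant derivatives of $u$, of every order $\geq0$, are $O(\langle\cdot\rangle^{-2m})$ at infinity. They are square integrable, because $4m>2m+2$. Integration by parts now gives $\opa_Q^*u=0$, and this is the required formula with $K=\opa_Q^*G$. Being an identity between kernels, it extends to distributions.
\end{proof}

The base of our fibration is the hyperquadric with $m=2$, $q=1$. We call it $B$, and denote its points by $x=(\zeta_1,\zeta_2,y)$ and its fields by
$$\bar Z_1=\pa_{\bar\zeta_1}+i\zeta_1\pa_y,\qquad
\bar Z_2=\pa_{\bar\zeta_2}-i\zeta_2\pa_y .$$
They annihilate $\zeta_1$, $\zeta_2$ and $\omega=y+i(|\zeta_2|^2-|\zeta_1|^2)$. On $B$ the operator $S$ vanishes in degree $0$. Writing $K_B$ for the operator of Lemma~\ref{homotopy}, we thus have
\begin{equation}\label{left}
u=K_B\opa_Bu\qquad\text{for compactly supported distributions $u$ on $B$.}
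\end{equation}

The subgroup $\Gamma=\Z[i]^2\times\Z$ of $B$ is cocompact. Summing the left translates of $e^{2\pi iy-2\pi|\zeta|^2}$ by the elements $(\nu,0)\in\Gamma$, we obtain the theta function
$$\beta(x)=e^{2\pi iy-2\pi|\zeta|^2}\,\vartheta(\bar\zeta_1,\zeta_2),\qquad
\vartheta=\sum_{\nu\in\Z[i]^2}e^{-2\pi|\nu|^2-4\pi(\nu_1\bar\zeta_1+\bar\nu_2\zeta_2)} .$$
It is left $\Gamma$-invariant, it extends to an entire function on the complexification $\C^5$ of $B$, and $\bar Z_2\beta=0$.

We shall test against the \textit{peak function}
$$g(x)=c_0\exp\big(-(1+|\zeta|^2+iy)^{1/2}\big).$$
Together with its left invariant derivatives it is $O(e^{-c\langle x\rangle})$ for some $c>0$. The constant $c_0$ can be chosen so that
\begin{equation}\label{peak}
\bar Z_1g=0,\qquad\int_B\beta g=1 .
\end{equation}
The first equation is immediate. For the second, recall that $e^{-\sqrt s}$ is the Laplace transform of the positive function $(4\pi\tau^3)^{-1/2}e^{-1/(4\tau)}$. By Fourier inversion, $\int e^{2\pi iy}g\,dy$ is a positive multiple of $c_0e^{-2\pi|\zeta|^2}$. By the mean value property, $\int\beta g$ is then a positive multiple of $c_0\vartheta(0)$, and $\vartheta(0)>0$.

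The perturbation is the lacunary series
\begin{equation}\label{alpha}
\alpha=\sum_{j\geq1}\mu_j^{-j}\beta_j,\qquad
\beta_j=\beta\circ\delta_{\mu_j},\qquad\mu_j=2^{j!}.
\end{equation}
The left invariant derivatives of order $l$ of $\beta_j$ are $O(\mu_j^{2l})$, uniformly on $B$. Hence $\alpha$ is smooth. It is $\Gamma$-invariant, and $\bar Z_2\alpha=0$.

Now let $n,q$ be as in Theorem~\ref{first}, and take $Q$ with $m=n-2$. We define the structure $M_\eps$ on $B\times Q$ by the fields $\bar L_1,\ldots,\bar L_m$ and
\begin{equation}\label{fields}
P_a=\bar Z_a+b_a\pa_t\quad(a=1,2),\qquad
b_1=-i\zeta_1+\eps\alpha,\quad b_2=-i\zeta_2 .
\end{equation}
These $n$ fields commute, since $\bar Z_1b_2=\bar Z_2b_1=0$. So they define a $CR$ structure of type $(n,2)$, and on $(0,*)$-forms
$$\opa_M=d\bar\zeta_1\wedge P_1+d\bar\zeta_2\wedge P_2+\opa_Q .$$
For $\eps=0$ this is the quadric in $\C^{n+2}$ with equations
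$$\im\omega=|\zeta_2|^2-|\zeta_1|^2,\qquad
\im\omega'=|\zeta_1|^2+|\zeta_2|^2+\sum e_h|z_h|^2 .$$
The quadric is a nilpotent group, and the fields of every $M_\eps$ are invariant under its lattice $\Z[i]^n\times\Z^2$. Thus the structures descend to a compact quotient. For $k>2$ we take the product with a real torus of dimension $k-2$, adding no further fields.

At any point, let $\xi$ be the characteristic covector with $\xi(\pa_t)=1$ which vanishes on $\pa_y$ and on the torus directions. Its Levi form is block diagonal, with blocks $\mathrm I_2+O(\eps)$ and $\mathrm{diag}(e_1,\ldots,e_m)$, uniformly on $B\times Q$. This proves (a) of Theorem~\ref{first}, and (b) follows from \cite{AFN}.

\section{An a priori estimate}

Fix $\eps\neq0$, an integer $l\geq0$, and points $x_*\in B$, $t_*\in\C$. Let $U_r\subset B$ be the Euclidean ball of radius $r$ about $x_*$, and $D_r\subset\C$ the disc of radius $r$ about $t_*$. In this section $t$ is a complex variable, and the $P_a$ act on holomorphic functions of $t$ whose values are distributions in $x$. We put
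$$\|u\|_r=\sup_{t\in D_r}\|u(t)\|_{U_r},\qquad\|Pu\|_r=\max_a\|P_au\|_r .$$

\begin{prop}\label{key}
There is a $j_0$ such that, if $j\geq j_0$, $\rho\geq1/\mu_{j-1}$ and $0<r<r+\rho\leq1$, then every holomorphic $u:D_{r+\rho}\to\Dis_l(U_{r+\rho})$ satisfies
\begin{equation}\label{apriori}
\|\pa_tu\|_r\leq\|u\|_{r+\rho}+\mu_j^{2j}\,\|Pu\|_{r+\rho}.
\end{equation}
\end{prop}

Cauchy's inequality would have a factor $1/\rho$ in front of $\|u\|_{r+\rho}$. The point of \eqref{apriori} is that this factor can be removed at a cost which is subexponential in $1/\rho$.

\begin{proof}
It suffices to take $\rho=1/\mu_{j-1}$. Put
$$\mu=\mu_j=\rho^{-j},\qquad A=\|u\|_{r+\rho},\qquad F=\|Pu\|_{r+\rho}.$$
We assume throughout that $j$ is large. Constants depend only on $\eps$, $l$ and $x_*$, and $X\lesssim Y$ will mean $X\leq\rho^{-C}Y$.

Fix $x_0\in U_r$, and let $V_s$ be the Euclidean ball of radius $s\rho^3$ about $x_0$. We shall show that
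\begin{equation}\label{local}
\|\pa_tu(t)\|_{V_1}\lesssim E:=\mu^{-1}A+\mu^{j+2l+6}F,\qquad t\in D_r .
\end{equation}
A partition of unity with $O(\rho^{-15})$ elements, of $\Ck^l$ norm $O(\rho^{-3l})$, then gives $\|\pa_tu\|_r\lesssim E$. Since $\rho^{-C}=\mu^{C/j}$, this implies \eqref{apriori}.

\smallskip
\textit{Step 1. Removing the coarser scales.}
Write $b_2=b_2^-$ and
$$b_1=b_1^-+\eps\mu^{-j}\beta_j+b^+,$$
where $b^+$ collects the terms of $\eps\alpha$ of index greater than $j$. On $U_1$ we have
\begin{equation}\label{tail}
\|\beta_j\|_{\Ck^l}\leq C\mu^{2l},\qquad
\|b^+\|_{\Ck^l}\leq C\mu_{j+1}^{2l-j-1}\leq\mu^{-3j}.
\end{equation}

By periodicity, $\beta(xx')$ is bounded for all real $x$ and all complex $x'$ with $|x'|\leq1$. Hence the $\beta_h(x_0x')$ with $h<j$ are uniformly bounded for complex $|x'|\leq\rho^2$. Use $\zeta,\bar\zeta,\omega$ as independent coordinates on the complexification of $B$, so that $\bar Z_a=\pa/\pa\bar\zeta_a$. The functions $b_a^-$ are then holomorphic and bounded by $C$ on a polydisc of radius $c\rho^2$ about $x_0$, and $\bar Z_1b_2^-=\bar Z_2b_1^-$. Radial integration in $\bar\zeta$ gives a holomorphic $\phi$ on this polydisc with
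$$\bar Z_a\phi=b_a^-,\qquad|\phi|\leq C\rho^2 .$$
In particular $\|\phi\|_{\Ck^l(V_4)}\lesssim1$.

On $V_4$, for $t\in D_{r+\rho/2}$, set
$$v(t)=u(t+\phi),\qquad w=\pa_tv,\qquad f_a(t)=(P_au)(t+\phi).$$
By \eqref{shift} and Cauchy's inequalities, the norms on $V_4$ of $v,w,\pa_tw$ are $\lesssim A$, and those of $f_a,\pa_tf_a$ are $\lesssim F$. The chain rule gives
\begin{equation}\label{gauged}
\bar Z_1v+(\eps\mu^{-j}\beta_j+b^+)\,w=f_1,\qquad\bar Z_2v=f_2 .
\end{equation}
Since $\pa_tu(t)=w(t-\phi)$, another application of \eqref{shift} reduces \eqref{local} to the estimate $\|w(t)\|_{V_1}\lesssim E$ for $t\in D_{r+\rho/2}$. From now on we fix such a $t$.

\smallskip
\textit{Step 2. Splitting off a regular part.}
Differentiating \eqref{gauged} in $t$ and using \eqref{tail}, we get
$$\|\opa_Bw\|_{V_4}\lesssim F+\mu^{2l-j}A .$$
Take $\chi\in\Ci_0(V_4)$ equal to $1$ on $V_3$, by rescaling a fixed cut-off function. By \eqref{left} we have $w=w'+w''$ on $V_3$, where
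$$w'=K_B(\chi\,\opa_Bw),\qquad w''=K_B(w\,\opa_B\chi).$$
The transpose of $K_B$ is an integral of right translations against a locally integrable kernel, so it is bounded in the $\Ck^l$ norm on bounded sets. Between $V_2$ and $V_4\setminus V_3$, each derivative of the kernel is $\lesssim1$ by homogeneity. Therefore
\begin{equation}\label{split}
\|w'\|_{V_2}\lesssim F+\mu^{2l-j}A,\qquad\|w''\|_{\Ck^1(V_2)}\lesssim A .
\end{equation}

\smallskip
\textit{Step 3. Testing against the peak function.}
Every point of $V_1$ is within Euclidean distance $C/\mu$ of a point $x_1\in\delta_{1/\mu}\Gamma$. For such an $x_1$ put
$$g_1(x)=\mu^6g\big(\delta_\mu(x_1^{-1}x)\big).$$
By \eqref{peak} and the periodicity of $\beta$, we have $\bar Z_1g_1=0$ and $\int\beta_jg_1=1$.

Let $\chi_1\in\Ci_0(V_2)$ be a rescaled cut-off function equal to $1$ on $V_{3/2}$. The $\Ck^l$ norms of $\chi_1g_1$ and $\beta_j\chi_1g_1$ are $\lesssim\mu^{2l+6}$. Outside $V_{3/2}$ we have $\mu\langle x_1^{-1}x\rangle\geq c\mu\rho^3=c\mu^{1-3/j}$. Hence
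\begin{equation}\label{cut}
\|g_1\bar Z_1\chi_1\|_{\Ck^l}+\|(1-\chi_1)g_1\|_{L^1}\leq e^{-\sqrt\mu}.
\end{equation}
Testing the first equation in \eqref{gauged} against $\chi_1g_1$, we obtain
$$\eps\mu^{-j}\langle w,\beta_j\chi_1g_1\rangle
=\langle v,g_1\bar Z_1\chi_1\rangle+\langle f_1-b^+w,\chi_1g_1\rangle .$$
By \eqref{tail} and \eqref{cut},
$$|\langle w,\beta_j\chi_1g_1\rangle|
\lesssim\mu^je^{-\sqrt\mu}A+\mu^{j+2l+6}(F+\mu^{-3j}A)\lesssim E .$$
By \eqref{split} we also have $|\langle w',\beta_j\chi_1g_1\rangle|\lesssim\mu^{2l+6}(F+\mu^{2l-j}A)\lesssim E$. So the same bound holds for $w''$.

On the other hand $\beta_j$ is uniformly bounded, and $\int_{V_2}|x-x_1|\,|g_1|\leq C/\mu$. Using \eqref{cut} and \eqref{split} once more,
$$|\langle w'',\beta_j\chi_1g_1\rangle-w''(x_1)|
\leq C\mu^{-1}\|w''\|_{\Ck^1(V_2)}\lesssim\mu^{-1}A .$$
Thus $|w''(x_1)|\lesssim E$. By the choice of the points $x_1$ and the $\Ck^1$ bound in \eqref{split}, it follows that $\sup_{V_1}|w''|\lesssim E$. Adding the estimate for $w'$ gives $\|w\|_{V_1}\lesssim E$, as required.
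\end{proof}

Iterating \eqref{apriori}, we find that $u$ can be continued analytically as soon as $P_1u$ and $P_2u$ can.

\begin{cor}\label{extension}
For $0<\delta\leq1$ there is a constant $C$ with the following property. Let $u:D_\delta\to\Dis_l(U_\delta)$ be holomorphic and bounded by $1$. Assume that $P_1u$ and $P_2u$ extend to holomorphic maps $D_{6\delta}\to\Dis_l(U_\delta)$, also bounded by $1$. Then
$$\|\pa_t^Nu(t_*)\|_{U_{\delta/2}}\leq C\,N!\,(4\delta)^{-N}\qquad\text{for all }N\geq0 .$$
\end{cor}

\begin{proof}
By Cauchy's inequalities we may assume that $N$ is large. Put $\rho=\delta/(2N)$, and let $j$ be the least integer with $1/\mu_{j-1}\leq\rho$. Then $2^{(j-2)!}<2N/\delta$, whence
$$\mu_j^{2j}=2^{2j\cdot j!}=e^{o(N)} .$$
Since $\pa_t$ commutes with $P_a$, we can apply \eqref{apriori} to $\pa_t^hu$ for $0\leq h<N$. This gives
$$\|\pa_t^{h+1}u\|_{\delta-(h+1)\rho}\leq\|\pa_t^hu\|_{\delta-h\rho}
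+\mu_j^{2j}\,h!\,(5\delta)^{-h}.$$
Summing over $h$, we obtain $\|\pa_t^Nu\|_{\delta/2}\leq1+e^{o(N)}N!\,(5\delta)^{-N}$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{first}]
Only (c) remains to be proved. We begin with $k=2$ and $p=0$. The left translations of $Q$ preserve the structure, so we may take $p_0=(x_*,0)\in B\times Q$.

We treat smooth forms and currents together. Let $\mathcal F(U)$ stand for $\Ci(U)$ in the first case, and for $\Dis_l(U)$, with $l$ large enough, in the second. We call a germ at $p_0$ \textit{fiber analytic} if its coefficients are restrictions of holomorphic functions of $(z,\bar z,t)$, defined near $0\in\C^{2m+1}$ and with values in $\mathcal F(U)$, for some ball $U$ about $x_*$.

\smallskip
\textit{Step 1. The homotopy formula.}
Let $f$ be a $\opa_M$-closed $(0,q)$-form near $p_0$. Choose $\chi\in\Ci_0(Q)$ with small support and equal to $1$ near $0$. We let the operators of Lemma~\ref{homotopy} act on the fibers, with the convention that $K$ anticommutes, and $S$ commutes, with the $d\bar\zeta_a$. Convolutions on $Q$ commute with $P_1$ and $P_2$, because $\pa_t$ is central and the $b_a$ depend only on $x$. Hence near $p_0$
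\begin{equation}\label{total}
f=\opa_MK(\chi f)+K(\opa_M\chi\wedge f)+S(\chi f).
\end{equation}
The form $K(\chi f)$ is smooth if $f$ is. The second term is fiber analytic, since $\opa_M\chi$ vanishes near the origin of each fiber.

\smallskip
\textit{Step 2. The form $S(\chi f)$ is fiber analytic.}
Write
$$f=f_0+d\bar\zeta_1\wedge f_1+d\bar\zeta_2\wedge f_2
+d\bar\zeta_1\wedge d\bar\zeta_2\wedge f_{12},$$
where $f_0$, $f_a$, $f_{12}$ have degrees $q$, $q-1$, $q-2$ in the $d\bar z_h$. The operator $S$ vanishes except in degrees $q$ and $m-q$. Our assumption $n\neq2q,2q+1$ says that $m-q\neq q-2,\,q-1$. Therefore $S(\chi f)=S(\chi f_0)$.

Denote by $[\,\cdot\,]$ the coefficient of $d\bar z_1\wedge\ldots\wedge d\bar z_q$, and put $H=\mathcal S[\chi f_0]$. This is a holomorphic function on $\{\im\sigma>|\tilde z|^2\}$ with values in $\mathcal F(U)$. We let $P_a$ act on it with $\pa_\sigma$ in place of $\pa_t$. The condition $\opa_Mf=0$ contains the equations $P_af_0=\opa_Qf_a$. Moreover $\mathcal S[\opa_Q(\chi f_a)]=0$, since $\mathcal S\bar L_h=0$ for $h\leq q$. Thus
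$$P_aH=\mathcal S\big[(P_a\chi)f_0-\opa_Q\chi\wedge f_a\big].$$
The form in brackets vanishes near the origin of each fiber. So $P_1H$ and $P_2H$ extend holomorphically to a neighborhood of $(\tilde z,\sigma)=(0,0)$.

Choose $\delta>0$ small, and take $t_*=2i\delta$. Then Corollary~\ref{extension} applies to a fixed multiple of $\sigma\mapsto H(\tilde z,\sigma)$, for all $|\tilde z|^2<\delta/2$. In the expansion
$$H(\tilde z,\sigma)=\sum_NH_N(\tilde z)\,(\sigma-2i\delta)^N$$
we therefore have $\|H_N(\tilde z)\|_{U_{\delta/2}}\leq C(4\delta)^{-N}$, uniformly in $\tilde z$.

In the smooth case, Cauchy's inequalities also give $H_N=O(\delta^{-N})$ in every $\Ck^L$ norm. We multiply by a cut-off function in $x$ and use the logarithmic convexity of Sobolev norms, with $L$ as large as we please. This shows that each derivative of $H_N$ in $x$ is $O((3\delta)^{-N})$ on $U_{\delta/4}$.

In both cases the series converges in $\mathcal F(U_{\delta/4})$ for $|\sigma-2i\delta|<3\delta$, and this disc contains $0$. Hence the boundary value $[S(\chi f)]=H(\tilde z,t+i|z|^2)$ is fiber analytic.

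If $m=2q$, then $S(\chi f_0)$ has a second coefficient, that of $d\bar z_{q+1}\wedge\ldots\wedge d\bar z_m$. It is treated in the same way, with the conjugate of the kernel in \eqref{CS} and with $t_*=-2i\delta$.

\smallskip
\textit{Step 3. Closed fiber analytic forms are exact.}
By \eqref{total} we may now assume that $f$ itself is fiber analytic. On the complexified fiber use the coordinates $z$, $\bar z$ and $s=t+i\sum e_hz_h\bar z_h$. Then
$$\bar L_h=\pa/\pa\bar z_h,\qquad P_a=\bar Z_a+b_a\pa_s .$$
The radial homotopy operator in $\bar z$ anticommutes with $d\bar\zeta_a\wedge P_a$. So $f$ is cohomologous to the form obtained from it by setting $\bar z=0$ and $d\bar z=0$. If $q\geq3$ this form is zero.

If $q=2$ it is $\Phi(z,s)\,d\bar\zeta_1\wedge d\bar\zeta_2$, with $\Phi$ holomorphic and $\mathcal F(U)$-valued. The field $Y=\bar Z_1+\bar Z_2$ commutes with $\bar Y$ and is independent of it. Hence $Y=\pa/\pa\bar\eta$ in suitable local coordinates $(\eta,x')\in\C\times\R^3$ on $B$. A cut-off followed by the Cauchy transform in $\eta$ is a local right inverse of $Y$, which is continuous on $\mathcal F$.

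Solve $Y\phi=b_1+b_2$ with $\phi$ smooth and $\phi(x_*)=0$, and shrink $U$ so that $\phi$ is small. Next solve $Yv=\Phi(z,s+\phi)$, with $v$ holomorphic in $(z,s)$. Then $u=v(z,s-\phi)$ satisfies $(P_1+P_2)u=\Phi$ and $\bar L_hu=0$. Thus
$$\opa_M\big(u\,(d\bar\zeta_2-d\bar\zeta_1)\big)=\Phi\,d\bar\zeta_1\wedge d\bar\zeta_2 .$$
This proves (c) for $k=2$ and $p=0$.

\smallskip
\textit{Step 4. Arbitrary $p$ and $k$.}
The ideal $\mathcal I$ is generated by the closed forms $d\zeta_a$, $dz_h$, $d\omega$ and by
$$\theta=ds-b_1d\bar\zeta_1-b_2d\bar\zeta_2 .$$
Since $\bar Z_1b_2=\bar Z_2b_1$, the form $d\theta$ lies in the ideal generated by $d\zeta_1,d\zeta_2,d\omega$. The $(p,*)$-forms not containing $\theta$ constitute a subcomplex. Both this subcomplex and the quotient are direct sums of copies of the $(0,*)$-complex. The long exact sequence gives the vanishing in bidegree $(p,q)$.

For $k>2$ the torus variables are parameters, and their differentials are additional closed generators of $\mathcal I$. A cut-off function of these variables is $CR$, so we may assume that $f$ is defined on the whole torus. Only the estimate for $H_N$ in Step 2 needs a comment. We apply Corollary~\ref{extension} to each Fourier coefficient of $H$ in the parameters. The data grow at most polynomially with the frequency, and the constant in the corollary does not depend on it. Hence $H_N=O((4\delta)^{-N})$ in a space of distributions of fixed order in all the variables, and the rest of the proof is unchanged.
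\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
We use the peak forms of \cite[\S5]{BHN2}. In any neighborhood of a point where $M$ has signature $(q,n-q)$ there are smooth forms $f^\lambda$, $g^\lambda$, of bidegrees $(p,q)$ and $(n+k-p,n-q)$, supported in a fixed compact set, with the following behavior as $\lambda\to\infty$. Their $\Ck^l$ norms grow at most polynomially, those of $\opa_Mf^\lambda$ and $\opa_Mg^\lambda$ decrease rapidly, and $|\int f^\lambda\wedge g^\lambda|\geq c\lambda^{-n-k/2}$.

We also need the following fact. Let $E_\nu\to Z$ be a sequence of continuous linear maps of Fr\'echet spaces, with increasing images whose union $Z_0$ has finite codimension. Then $Z_0$ is closed, and some $E_\nu\to Z_0$ is onto and open. To see this, add a finite dimensional complement of $Z_0$ to each $E_\nu$, and use Baire's theorem and the open mapping theorem.

Suppose that both restriction maps have finite rank. Let $W_\nu$ be coordinate balls shrinking to $p_0$. First take for $Z$ the closed smooth $(p,q)$-forms on $M$, and for $E_\nu$ the pairs $(f,u)$ with $f\in Z$, $u$ smooth on $W_\nu$, and $\opa_Mu=f$ there. By Stokes' formula we find compact neighborhoods $\Sigma\subset\Sigma'$ of $p_0$ and an $l$ such that
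$$\Big|\int f\wedge g\,\Big|\leq C\,\|f\|_{\Ck^l(\Sigma')}\,\sup|\opa_Mg|$$
for all exact $f$ and all smooth $g$ supported in $\Sigma$. By the Hahn-Banach theorem there is a current $e(g)$ which agrees with $g$ on exact forms and satisfies the same bound for all $f$. Then $T(g)=g-e(g)$ belongs to the Banach space $Z'$ of closed currents which are continuous for the seminorm $\|\cdot\|_{\Ck^l(\Sigma')}$.

Next apply the same fact to $Z'$ and to primitives in $\Dis_\nu(W_\nu)$. We get an index $\nu$ and a subspace $Z'_0$, of finite codimension $d$, such that
\begin{equation}\label{dual}
|\langle T,f\rangle|\leq C\,\|T\|\,\|\opa_Mf\|_{\Ck^\nu}
\qquad\text{for }T\in Z_0',\ \ \mathrm{supp}\,f\Subset W_\nu .
\end{equation}
Choose pairs of peak forms $f_h^\lambda,g_h^\lambda$, $0\leq h\leq d$, supported in $d+1$ disjoint subsets of $\Sigma\cap W_\nu$. For each $\lambda$, some combination $T=\sum c_hT(g_h^\lambda)$ with $\max|c_h|=1$ lies in $Z_0'$. Take $f=f_h^\lambda$ in \eqref{dual}, with $h$ such that $|c_h|=1$. The currents $e(g_0^\lambda),\ldots,e(g_d^\lambda)$ decrease rapidly, so the left hand side is at least $\frac c2\lambda^{-n-k/2}$ for large $\lambda$. The right hand side decreases rapidly, a contradiction.
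\end{proof}

\begin{proof}[Proof of Theorem~\ref{third}]
Let $X_1$ be an elliptic curve, and $E$ a line bundle of degree zero on $X_1$ which is not torsion. Give $E$ a metric whose curvature is positive somewhere. Put $r=n-1-q$ and $X_2=\mathbb{CP}^q\times\mathbb{CP}^r$, and let $F=\mathcal O(-1,1)$ carry its standard metric. We take for $M$ the unit circle bundle in the dual of $E\boxtimes F$ over $X=X_1\times X_2$. Up to sign its Levi form is the curvature. Hence $M$ has signature $(q,n-q)$ on a nonempty open set.

The bundle of $(p,0)$-forms on $M$ is an extension of the pullback of $\Omega_X^{p-1}$ by that of $\Omega^p_X$, and $\Omega^1_{X_1}$ is trivial. It therefore suffices to consider $(0,q)$-forms with values in $W=\Omega^h_{X_2}$, for each $h$. Expanding in Fourier series along the circles, we write a closed form as a sequence of closed forms $f_\nu$ on $X$, $\nu\in\Z$, with values in $E^\nu\boxtimes(F^\nu\otimes W)$. Any finite set of $\nu$ contributes a finite dimensional space, so we may restrict to large $|\nu|$.

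Apply the Bochner-Kodaira inequality on each factor of $X_2$. It shows that the Laplacian of $F^\nu\otimes W$ is at least $c|\nu|$, except in degree $q$ if $\nu>0$, and in degree $r$ if $\nu<0$. As $\opa+\opa^*$ commutes with the Laplacian and changes the degree, all nonzero eigenvalues are at least $c|\nu|$. Let $S_\nu$ be the harmonic projection on $X_2$, $G_\nu$ the Green operator, and $K_\nu=\opa^*G_\nu$. By the elliptic estimates, the norms of $K_\nu$ on Sobolev spaces grow at most polynomially in $\nu$. So the $K_\nu$ define an operator on smooth forms, and on currents, of $M$.

As in \eqref{total} we have $f_\nu=\opa K_\nu f_\nu+S_\nu f_\nu$. Since $r\neq q-1$, the closed form $S_\nu f_\nu$ has degree $0$ along $X_1$. It is thus a holomorphic section of a direct sum of copies of $E^\nu$, and so it vanishes. Hence the part of the form with large $|\nu|$ is exact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
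For $q=n$, (i) follows from \cite[Theorem~1]{BHN2}, since there are no forms of degree $n+1$. For $n=2q$ it follows from Theorem~\ref{second}. In all other cases it is false by Theorem~\ref{third}.
\end{proof}

\section{Examples and remarks}

The smallest example in Theorem~\ref{first} has $n=5$, $q=3$ and real dimension $12$. For $q=2$ one can take any $n\geq6$. When $3\leq q\leq n-3$, codimension two is the least possible. Indeed, a structure of hypersurface type with three Levi eigenvalues of each sign is locally embeddable by Catlin's theorem \cite{C}, and then \cite{AH} applies.

For $\eps\neq0$, no nonempty open subset of $M_\eps$ is embeddable, by \cite{AFN}. Yet only one $CR$ function is missing: for $k=2$ the $n+1$ functions $\zeta_a$, $z_h$, $\omega$ are $CR$ and independent. At every point of $M_\eps$ it is the second possibility in \cite[Theorem~2]{BHN2} which occurs, and the Poincar\'e lemma fails in degree $q+1$.

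The Taylor series of a $CR$ structure at a point does not decide the Poincar\'e lemma there, even in the degree of a nondegenerate Levi form. By the formal embedding used in \cite[\S5]{BHN2}, $M_\eps$ agrees to infinite order at any given point with an embedded structure, for which the lemma fails in degree $q$. Likewise the partial sums of \eqref{alpha} give real analytic structures, for which the lemma fails everywhere, and these converge smoothly to $M_\eps$. Thus neither the validity nor the failure of the lemma is an open condition.

Our method does not decide the local question for $q=1$, for $q=n-1$, or for $n=2q+1$. For $q=1$ the cohomology of the base enters in Step 3 of the proof of Theorem~\ref{first}. For $q=n-1$ there is no room for a base of $CR$ dimension two, which we need for \eqref{left}. For $n=2q+1$ the conjugate Szeg\H{o} projection acts on the components $f_1,f_2$ in Step 2.

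\end{document}
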